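\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Bild}{\operatorname{Im}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[The transfer formula for extraspecial $p$-groups]
{A Short Proof of the Transfer Formula for Extraspecial $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


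\begin{abstract}
Green and Minh expressed the Chern classes of an extraspecial $p$-group,
modulo nilradical, in terms of inflations and transfers.  Their formula is
extended to one indexed by all subspaces of the central quotient, and a short
induction then reduces it to the case of a single transfer.  Their theorem on
$p^{\text{th}}$ powers is also reproved, in a form which applies to every
cohomology class.
\end{abstract}

\maketitle

\section*{Introduction}
For an odd prime~$p$, the cohomology of the extraspecial $p$-groups of
exponent~$p$ is hard to describe, even modulo nilradical: see the
survey~\cite{BC92}.  It has been approached through a chain of subrings.
Tezuka and Yagita~\cite{TY83} determined the subring generated by top Chern
classes, which contains a power of every class.  Green and Leary~\cite{GL95}
adjoined the remaining Chern classes~$\kappa_{n,r}$ of a faithful irreducible
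representation.  Green and Minh~\cite{GM98} then introduced transfers
$\chi_{r,\phi}$ from the maximal subgroups.  Their main formula
\cite[Thm.~5.2]{GM98} writes each $\kappa_{n,r}$, modulo nilradical, as an
inflated Dickson invariant minus a sum of these transfers.  This formula was
later used by Minh~\cite{Min07} in his study of the Evens norm.  The purpose of
this paper is to give it a simpler proof.

The formula depends on the choice of a maximal elementary abelian
subgroup~$M_0$.  The original proof restricts the whole sum of transfers to a
second such subgroup, and takes account of the relative position of the two.
It needs an identity for sums of Dickson invariants over all hyperplanes
through a given subspace, and it appeals twice to Dickson's theorem on the
invariants of the general linear group.  None of this is needed here.  After
raising the formula to the power~$p^n$, we may replace~$M_0$ by an arbitrary
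subspace of the central quotient (Theorem~\ref{thm:main}).  Both sides are then
additive over pencils of subspaces, so only subspaces of dimension at most one
have to be checked.  The only polynomial identity used, apart from the usual
recursion for Dickson invariants, is
$\sum_{c \in \F} (y + cx)^{p-1} = -x^{p-1}$.  The formula of Green and Minh is
Corollary~\ref{cor:GM}.

Like the original, our proof rests on Quillen's theorem and the Mackey formula.
Lemma~\ref{lemma:pencil} and Proposition~\ref{prop:res} are versions of
Lemma~4.3 and Proposition~4.4 of~\cite{GM98}; they are proved here in full, the
second by the same Mackey argument.  Green and Leary had already identified the
$p^n$-th powers of the~$\kappa_{n,r}$ as inflated Dickson invariants, and the
polynomial in which we collect these classes occurs in
\cite[Thm.~3.7]{Min07}.  What is new is the extension to all subspaces and the
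induction which it permits.

The last two sections are not needed for the formula.  They treat the other
theorem of~\cite{GM98}, that $\kappa_{n,r}^p$ and~$\chi_{r,\phi}^p$ are
inflated classes modulo nilradical, and the fact that the transfers enlarge the
Chern subring.  Theorem~\ref{thm:power} shows that, modulo nilradical, the
$p^{\text{th}}$ power of \emph{every} class lies in the Tezuka--Yagita subring.
Its proof uses no calculation of transfers and no Steenrod operations.

\section{A relation between Mui invariants}
Throughout, $p$~is an odd prime.  For an $\F$-vector space~$V$ of finite
dimension~$m$, with symmetric algebra~$S(V)$, the Mui invariant is
\[
f_V = f_V(X) = \prod_{v \in V} (X - v) \in S(V)[X] \, .
\]
Let $U$ be a hyperplane in~$V$ and let $v \in V \setminus U$.  If $f_U$ involves
only the powers~$X^{p^r}$, then it is $\F$-linear in~$X$, and so
\begin{equation}
\label{eqn:step}
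f_V(X) = \prod_{c \in \F} \bigl( f_U(X) - c f_U(v) \bigr)
 = f_U(X)^p - f_U(v)^{p-1} f_U(X) \, .
\end{equation}
By induction from $f_0 = X$, every $f_V$ is therefore of this kind,
and~\eqref{eqn:step} always holds.  The Dickson invariants $D_r(V)$ are defined
by $f_V = \sum_{r=0}^m (-1)^{m-r} D_r(V) X^{p^r}$.  It is immediate from the
product that a linear surjection $V \to V'$ whose kernel has $q$~elements sends
\begin{equation}
\label{eqn:onto}
f_V \longmapsto f_{V'}^{\,q} \, .
\end{equation}

\begin{lemma}
\label{lemma:pencil}
Let $U$ have codimension two in $V = U \oplus \langle v, w \rangle$.  Then
\begin{equation}
\label{eqn:orbit}
\sum_{c \in \F} f_U(w + cv)^{p-1} = - f_U(v)^{p-1} \, ,
\end{equation}
and the $p+1$ subspaces $W$ lying strictly between $U$ and~$V$ satisfy
\begin{equation}
\label{eqn:pencil}
\sum_W f_W = f_U^{\,p} \, .
\end{equation}
\end{lemma}

\begin{proof}
Expand $(f_U(w) + c f_U(v))^{p-1}$ by the binomial theorem.  The sum
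$\sum_c c^k$ is $0$ for $0 \leq k < p-1$ and is $-1$ for $k = p-1$, which
gives~\eqref{eqn:orbit}.  The subspaces~$W$ are obtained by adjoining to~$U$
either~$v$ or one of the $w + cv$.  Adding up~\eqref{eqn:step} for these
subspaces and using~\eqref{eqn:orbit} gives~\eqref{eqn:pencil}.
\end{proof}

\section{Chern classes of extraspecial $p$-groups}
For $n \geq 1$, let $P = P_n$ be extraspecial of order~$p^{2n+1}$ and
exponent~$p$, with centre~$Z$, and put $P_0 = Z$.  Commutators make $E = P/Z$ a
symplectic space of dimension~$2n$ over~$\F$.  The maximal elementary abelian
subgroups of~$P$ are the preimages of the Lagrangians, that is, of the
subspaces $I \leq E$ with $I = I^{\perp}$.  The letters $M$ and $I = M/Z$ will
always denote such a subgroup and its Lagrangian, and we regard $I^*$ as a
subspace of~$M^*$.

Write $h^*(G) = \HH^*(G,\F)/\sqrt{0}$.  This is a commutative $\F$-algebra
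without nonzero nilpotents, so its Frobenius map is additive and injective.
Fix an embedding of the additive group~$\F$ in~$\mathbb{C}^{\times}$.  For $A$
elementary abelian, first Chern classes then identify $h^*(A)$ with~$S(A^*)$.
Quillen's theorem~\cite{Qui71} states that a mod-$p$ class is nilpotent if its
restriction to each elementary abelian $p$-subgroup is nilpotent.  Thus
\begin{equation}
\label{eqn:Quillen}
\Res \colon h^*(P) \longrightarrow \prod_M S(M^*) \quad \text{is injective.}
\end{equation}
We calculate in $h^*(P)$, and this loses nothing.  For if an integral class of
positive degree maps to zero in~$h^*(P)$, then some power of it is divisible
by~$p$.  A higher power is then divisible by~$|P|$ within the positive degree
part of $\HH^*(P,\z)$, and so vanishes.

Fix $0 \neq \gamma \in Z^*$, and let $\rho$ be the irreducible representation
of~$P$ whose character is $p^n \gamma$ on~$Z$ and zero elsewhere.  Define
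integral classes
\[
\zeta_n = c_{p^n}(\rho) \, , \qquad
\kappa_{n,r} = (-1)^{n-r} c_{p^n - p^r}(\rho) \quad (0 \leq r \leq n) \, ,
\]
and put $K_n = \sum_{r=0}^n (-1)^{n-r} \kappa_{n,r} X^{p^r}$.  Let $t \in M^*$
be any extension of~$\gamma$.  The restriction of $\rho$ to~$M$ is the sum of
the linear characters $t - u$ for $u \in I^*$, so its total Chern class is
$f_{I^*}(1+t) = f_{I^*}(1) + f_{I^*}(t)$.  Separating degrees, we have
\begin{equation}
\label{eqn:resChern}
\Res_M K_n = f_{I^*} \, , \qquad \Res_M \zeta_n = f_{I^*}(t) \, .
\end{equation}
Here and below, maps in cohomology act on polynomials in~$X$ coefficientwise.
All this remains true for $n = 0$, where $K_0 = X$ and $\zeta_0 = \gamma$.

\section{The transfers and their restrictions}
We index the transfers by lines.  The letter~$L$ will always denote a
one-dimensional subspace of~$E$.  Choose $a \in P$ whose image spans~$L$, and
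let $H$ be the centralizer of~$a$.  Then $H$ is the preimage of~$L^{\perp}$, it
is normal of index~$p$ in~$P$, and $H / \langle a \rangle \cong P_{n-1}$, with
centre identified with~$Z$.

\begin{definition}
For $0 \leq r \leq n-1$, set
\[
\chi_{r,L} = \Cor_H^P \Inf_{P_{n-1}}^H
 \bigl( \kappa_{n-1,r} \, \zeta_{n-1}^{p-1} \bigr) \in \HH^{2(p^n-p^r)}(P,\z) \, ,
\]
and collect these classes in the polynomial
\[
T_L = \Cor_H^P \Inf_{P_{n-1}}^H \bigl( \zeta_{n-1}^{p-1} K_{n-1} \bigr)
 = - \sum_{r=0}^{n-1} (-1)^{n-r} \chi_{r,L} X^{p^r} \, .
\]
\end{definition}

The possible subgroups $\langle a \rangle$ are conjugate in~$P$, so the choice
of~$a$ is immaterial.  Lines~$L$ correspond bijectively to points
$\phi \in \proj E^*$ by the rule $\ker \phi = L^{\perp}$, and $\chi_{r,L}$ is
the class called $\chi_{r,\phi}$ in~\cite{GM98}.

\begin{prop}
\label{prop:res}
If $L \not\leq I$, then $\Res_M T_L = 0$.  If $L \leq I$, and $W$ is the
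hyperplane $(I/L)^*$ of~$I^*$, then $\Res_M T_L = f_{I^*} - f_W^{\,p}$.
\end{prop}

\begin{proof}
If $L \not\leq I$, then $M \not\leq H$, so $MH = P$.  By the Mackey formula,
$\Res_M T_L$ is a corestriction from $M \cap H$ to~$M$.  This corestriction is
zero in mod-$p$ cohomology, because restriction from $M$ to its direct factor
$M \cap H$ is surjective and $\Cor \Res = p$.

If $L \leq I$, then $a \in M \leq H$, and $M / \langle a \rangle$ is a maximal
elementary abelian subgroup of~$P_{n-1}$ with Lagrangian~$I/L$.  Choose the
extension $t \in M^*$ of~$\gamma$ so that $t(a) = 0$.
By~\eqref{eqn:resChern} for~$P_{n-1}$, the inflation of
$\zeta_{n-1}^{p-1} K_{n-1}$ restricts to~$M$ as $f_W(t)^{p-1} f_W$.  Take
$g \in P \setminus H$.  Conjugation by~$g$ is trivial on $I$ and on~$Z$, so it
fixes $I^*$ pointwise and sends $t$ to $t + v$ for some $v \in I^*$.  As $g$
does not commute with~$a$, we have $v(a) \neq 0$, that is, $v \notin W$.  The
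Mackey formula, \eqref{eqn:orbit} and~\eqref{eqn:step} now give in turn
\[
\Res_M T_L = \sum_{c \in \F} f_W(t + cv)^{p-1} f_W
 = - f_W(v)^{p-1} f_W = f_{I^*} - f_W^{\,p} \, . \qedhere
\]
\end{proof}

\section{The formula relating Chern classes to transfers}
For a subspace $N \leq E$, let $N^{\circ} = (E/N)^*$ be its annihilator
in~$E^*$.

\begin{theorem}
\label{thm:main}
For every subspace $N$ of~$E$, the following holds in $h^*(P)[X]$:
\begin{equation}
\label{eqn:main}
\Bigl( K_n - \sum_{L \leq N} T_L \Bigr)^{p^n}
 = \Inf_E^P \bigl( f_{N^{\circ}} \bigr)^{|N|} \, .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\dim N \leq 1$.  By~\eqref{eqn:Quillen}, it is enough to
compare the restrictions of the two sides to each~$M$.  The left side is known
from~\eqref{eqn:resChern} and Proposition~\ref{prop:res}, and the right side
from~\eqref{eqn:onto}.  If $N \cap I = 0$, then $N^{\circ}$ maps onto~$I^*$
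with kernel of order $p^n / |N|$, and both sides restrict to~$f_{I^*}^{\,p^n}$.
Otherwise $N$ is a line in~$I$.  Then $N^{\circ}$ maps onto $W = (I/N)^*$ with
kernel of order~$p^n$, and both sides restrict to~$f_W^{\,p^{n+1}}$.

Now let $\dim N \geq 2$, and use induction on~$\dim N$.  Choose a subspace~$N'$
of codimension two in~$N$, and let $N_0, \ldots, N_p$ be the subspaces lying
strictly between the two.  Add up the equations~\eqref{eqn:main} for
$N_0, \ldots, N_p$.  A line in~$N$ lies either in exactly one~$N_i$ or in all
$p+1$ of them, and $p + 1 = 1$ in~$\F$.  As Frobenius is additive, the left
sides add up to the left side for~$N$.  The $N_i^{\circ}$ are the subspaces
lying strictly between $N^{\circ}$ and~$(N')^{\circ}$.  So
by~\eqref{eqn:pencil}, the right sides add up to the inflation of
\[
\Bigl( \sum_{i=0}^p f_{N_i^{\circ}} \Bigr)^{|N|/p} = f_{N^{\circ}}^{\,|N|} \, .
\qedhere
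\]
\end{proof}

\begin{coroll}[{\cite[Thm.~5.2]{GM98}}]
\label{cor:GM}
Let $M_0$ be a maximal elementary abelian subgroup of~$P$, and put
$J_0 = P / M_0$.  For each $0 \leq r \leq n-1$, the class
\[
\kappa_{n,r} - \Inf_E^P D_r(J_0^*) + \sum_{\phi \in \proj J_0^*} \chi_{r,\phi}
\]
is nilpotent in $\HH^*(P,\z)$.
\end{coroll}

\begin{proof}
Take $N = M_0 / Z$.  Then $N^{\circ} = J_0^*$, and since $N = N^{\perp}$, the
lines in~$N$ correspond to the points of~$\proj J_0^*$.  As $|N| = p^n$, we may
take $p^n$-th roots in~\eqref{eqn:main}.  Comparing coefficients of~$X^{p^r}$
shows that the class is zero in~$h^*(P)$.  It has positive degree, so it is
nilpotent in integral cohomology.
\end{proof}

\begin{remark}
The same argument gives
$\kappa_{n,r} = \Inf_E^P D_r(N^{\circ}) - \sum_{L \leq N} \chi_{r,L}$ in
$h^*(P)$ for every $n$-dimensional~$N$, isotropic or not.  The two extreme
cases of Theorem~\ref{thm:main} were also known.  For $N = 0$ it says that
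$\kappa_{n,r}^{p^n} = \Inf_E^P D_{n+r}(E^*)$, which is contained in
\cite[Prop.~18]{GL95}.  For $N = E$ it says that
$\kappa_{n,r} = - \sum_L \chi_{r,L}$, which Minh deduced from
Corollary~\ref{cor:GM} in \cite[Prop.~3.4]{Min07}.
\end{remark}

\section{Taking $p^{\text{th}}$ powers of arbitrary classes}
Let $R$ be the image of $S(E^*)$ in $\prod_I S(I^*)$.  By~\eqref{eqn:Quillen},
we may identify it with the image of inflation in~$h^*(P)$.  It is reduced, and
its minimal primes are the kernels $\pp_I$ of the surjections $R \to S(I^*)$.
As in~\cite{GM98}, we use the following theorem of Tezuka and
Yagita~\cite{TY83}; see also \cite[Thm.~8]{GL95} and
\cite[Prop.~8.2 and \S10]{BC92}.  If $\alpha_i, \beta_i$ is the basis of~$E^*$
dual to a symplectic basis, then $R$ is the quotient of $S(E^*)$ by the regular
sequence
\[
\sum_{i=1}^n \bigl( \alpha_i \beta_i^{p^j} - \alpha_i^{p^j} \beta_i \bigr)
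 \, , \qquad 1 \leq j \leq n \, .
\]
By Macaulay's unmixedness theorem \cite[\S18.2]{Eis95}, it follows that if
$d \in R$ is not a zero divisor, then $\dim R/\qq = n-1$ for every associated
prime $\qq$ of~$R/dR$.  We shall use this in the standard way, to test
membership of~$R$ in codimension one.

\begin{lemma}
\label{lemma:local}
Let $Q \leq E$ be totally isotropic of dimension $n-1$, let $I_0, \ldots, I_p$
be the Lagrangians containing~$Q$, and let $\ell \in I_0^*$ have kernel~$Q$.
Given $y \in S(I_0^*)$, there is an element of $S(E^*)$ restricting to $y$
on~$I_0$ and to zero on $I_1, \ldots, I_p$ if and only if $\ell^p$ divides~$y$.
\end{lemma}

\begin{proof}
The $I_i$ are the hyperplanes of $Q^{\perp}$ which contain~$Q$.  Let
$\lambda_i \in (Q^{\perp})^*$ have kernel~$I_i$.  A polynomial on~$Q^{\perp}$
restricts to zero on $I_1, \ldots, I_p$ if and only if it is divisible by
$\lambda_1 \cdots \lambda_p$.  This product restricts to~$I_0$ as a nonzero
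scalar multiple of~$\ell^p$, and restriction of polynomials to a subspace is
surjective.
\end{proof}

Call $u = (u_I) \in \prod_I S(I^*)$ \emph{compatible} if $u_I$ and~$u_{I'}$
always have the same restriction to $I \cap I'$.

\begin{prop}
\label{prop:glue}
If $u$ is compatible, then $u^p$ lies in~$R$.
\end{prop}

\begin{proof}
First take $Q$ and the~$I_i$ as in Lemma~\ref{lemma:local}.  The $u_{I_i}$ have
a common restriction to~$Q$; extend it to $e \in S(E^*)$.  On each~$I_i$, the
difference $u^p - e^p = (u-e)^p$ is divisible by the $p^{\text{th}}$ power of a
linear form with kernel~$Q$.  Applying the lemma to each~$I_i$ and adding, we
find an element of~$R$ which agrees with~$u^p$ on all of $I_0, \ldots, I_p$.

The total quotient ring of~$R$ is the product of the fraction fields of
the~$S(I^*)$.  So $u^p = b/d$, where $b, d \in R$ and $d$ is not a zero
divisor.  Suppose that $u^p \notin R$.  Then the ideal
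$\cc = \{ s \in R \mid s u^p \in R \}$ is the annihilator of the nonzero
element~$b$ of~$R/dR$.  It therefore lies in an associated prime $\qq$
of~$R/dR$, and $\dim R/\qq = n-1$.

Let $\mathcal{L}$ be the set of those~$I$ with $\pp_I \subseteq \qq$.  We claim
that some $g \in R$ agrees with~$u^p$ on every $I \in \mathcal{L}$.  This is
clear if $\mathcal{L}$ has only one member.  If it has two members
$I \neq I'$, then $\qq$ contains $\pp_I + \pp_{I'}$, which is the kernel of
restriction to $Q = I \cap I'$.  Comparing dimensions, $\qq$ equals this kernel
and $\dim Q = n-1$.  So every member of~$\mathcal{L}$ contains~$Q$, and the
first paragraph provides~$g$.

For each $I \notin \mathcal{L}$, choose an element of $\pp_I \setminus \qq$,
and let $s$ be the product of these elements.  Then $s u^p = s g$, since the
two sides agree on every Lagrangian.  Hence $s \in \cc \setminus \qq$, a
contradiction.
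\end{proof}

\begin{theorem}
\label{thm:power}
For every $x \in h^*(P)$, the power $x^p$ lies in $R[\zeta_n^p]$.  If $x$ is
homogeneous of degree less than~$2p^n$, then $x^p$ lies in~$R$.  In particular,
for $0 \leq r \leq n-1$, the integral classes $\kappa_{n,r}^p$
and~$\chi_{r,\phi}^p$ lie in $\Bild(\Inf_E^P) + \sqrt{0}$.
\end{theorem}

\begin{proof}
We have $S(M^*) = S(I^*)[t]$.  Conjugation by~$P$ acts on this ring through the
substitutions $t \mapsto t + v$, and every $v \in I^*$ occurs because the form
on~$E$ is nondegenerate.  Both $\Res_M x$ and $\Res_M \zeta_n = f_{I^*}(t)$ are
invariant, and the latter is monic of degree~$p^n$ in~$t$.  So there is a
unique expansion
\[
\Res_M x = \sum_{j \geq 0} u_{j,I} \, (\Res_M \zeta_n)^j
\]
in which each $u_{j,I}$ has degree less than~$p^n$ in~$t$, and by uniqueness
each $u_{j,I}$ is invariant.  Then $u_{j,I}(t) - u_{j,I}(0)$ has the $p^n$
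roots $t = v \in I^*$, so it is zero.  That is, $u_{j,I} \in S(I^*)$.

The restriction of~$\zeta_n$ to an intersection $M \cap M'$ is still monic of
positive degree in~$t$, so it is transcendental over $S((I \cap I')^*)$.
Comparing the expansions for $M$ and~$M'$, we see that each family
$u_j = (u_{j,I})_I$ is compatible.  By Proposition~\ref{prop:glue} we have
$u_j^p \in R$, and $x^p = \sum_j u_j^p \zeta_n^{pj}$ by~\eqref{eqn:Quillen}.
In degrees less than~$2p^n$, only $j = 0$ occurs.  The last assertion follows
because homogeneous elements of~$S(E^*)$ lift to $\HH^*(E,\z)$.
\end{proof}

\section{Transfers outside the Chern subring}
Lemma~\ref{lemma:local} also gives a quick proof of \cite[Cor.~8.2]{GM98}, for
all $n \geq 2$ as announced in \cite[Rem.~8.4]{GM98}.  Fix a symplectic basis
$A_1, \ldots, A_n$, $B_1, \ldots, B_n$ of~$E$, and write $\chi_i$ for the class
$\chi_{n-1,L}$ with $L = \langle A_i \rangle$.

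\begin{prop}
\label{prop:indep}
For $n \geq 2$, no nontrivial $\F$-linear combination of $\chi_1$ and~$\chi_2$
lies in~$R$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemma:local} with $Q = \langle B_2, \ldots, B_n \rangle$ and
$I_0 = Q + \langle A_1 \rangle$.  None of the~$I_i$ contains~$A_2$, and only
$I_0$ contains~$A_1$.  By Proposition~\ref{prop:res}, $\chi_2$ restricts to
zero on every~$I_i$, and $\chi_1$ restricts to zero on $I_1, \ldots, I_p$.  Put
$W = (I_0 / \langle A_1 \rangle)^*$, so that $\ell \notin W$.  By the same
proposition and~\eqref{eqn:step}, the restriction of $\chi_1$ to~$I_0$ is
\[
- f_W(\ell)^{p-1} = - \ell^{p-1} \prod_{0 \neq w \in W} (\ell - w)^{p-1} \, ,
\]
which is not divisible by~$\ell^p$.  So in any combination which lies in~$R$,
the coefficient of~$\chi_1$ is zero.  By symmetry, so is that of~$\chi_2$.
\end{proof}

\begin{coroll}
For $n \geq 2$, the subring of $h^*(P)$ generated by $R$, $\zeta_n$ and
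the~$\chi_{r,\phi}$ strictly contains the subring generated by all Chern
classes.
\end{coroll}

\begin{proof}
Each faithful irreducible representation is a representation~$\rho$ for some
nonzero multiple of~$\gamma$.  So the calculation leading
to~\eqref{eqn:resChern}, together with~\eqref{eqn:Quillen}, shows that the
Chern subring is generated by $R$, $\zeta_n$ and the~$\kappa_{n,r}$.
Containment now follows from Corollary~\ref{cor:GM}.  In degree
$2(p^n - p^{n-1})$, the Chern subring is spanned modulo~$R$ by the single
class~$\kappa_{n,n-1}$.  By Proposition~\ref{prop:indep}, it cannot contain
both $\chi_1$ and~$\chi_2$.
\end{proof}

\end{document}
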